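\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\begin{document}

\begin{center}
{\Large\bf Secluded U(1) underneath the vector mesons}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A vector boson that mixes kinetically with the photon and decays to Standard Model
particles is limited to mixing $\kappa\lesssim10^{-3}$ at most masses between 1 MeV and
10 GeV. The exceptions are windows around the narrow vector mesons, which dilepton
searches discard and where $\kappa\sim10^{-2}$ survives. We solve the mixing of the boson
with a meson to all orders and show that it cannot hide under the peak. For any mass
splitting, the electronic width extracted from radiative return and a tagged branching
ratio is at least the sum of the electronic widths of the two states. Using published
BESIII and BaBar data and lattice QCD, we find $\kappa<5\times10^{-3}$ throughout the
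$J/\psi$ window, an order of magnitude in $\kappa^2$ below the standing bound, and
$\kappa<2.5\times10^{-3}$ at exact degeneracy. In the $\phi$ window, and in the $\psi(2S)$
window more than 7 MeV from the peak, we find $\kappa<9\times10^{-3}$. Apart from that
14 MeV interval, $\kappa=10^{-2}$ is thereby excluded at every mass from 1 MeV to 9.4 GeV.
\end{abstract}

\section{Introduction}

A U(1)$'$ gauge boson $V$ under which all known particles are neutral can still reach them
through kinetic mixing \cite{Holdom}. Well below the weak scale it is described by a mass
and a coupling to the electromagnetic current,
\begin{equation}
{\cal L}_{\rm eff}=-\frac14V_{\mu\nu}^2+\frac12m_V^2V_\mu^2+\kappa e\,J_\mu V^\mu ,
\qquad \Gamma^V_{ee}=\frac13\kappa^2\alpha m_V .
\label{L}
\end{equation}
We assume throughout that $V$ has no decays into the U(1)$'$ sector. Pospelov
\cite{Pospelov} singled out $\kappa\sim10^{-3}-10^{-2}$ and $m_V$ in the MeV--GeV range as
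a natural target. He derived constraints from lepton magnetic moments and strange particle
decays, and found that they left this range open.

Searches for a dilepton peak have since reached $\kappa\sim10^{-4}-10^{-3}$ at most masses
\cite{BaBarDP,NA48,KLOE,others}; see \cite{reviews} for compilations. They do not cover the
neighborhoods of the narrow vector mesons. BaBar, for instance, removes $\pm30$ MeV around
$\omega$ and $\phi$, and $\pm50$ MeV around $J/\psi$, $\psi(2S)$ and $\Upsilon(1S,2S)$.
KLOE has filled the $\omega$ window \cite{KLOE}, which leaves three windows below 9.4 GeV.
The bounds that apply across them are indirect. At the $\phi$, the present value
$a_\mu^{\rm exp}-a_\mu^{\rm SM}=38(63)\times10^{-11}$ \cite{WP} and the one-loop formula of
\cite{Pospelov} give $\kappa<1.4\times10^{-2}$. At the charmonia, electroweak data give
$\kappa\lesssim3\times10^{-2}$ \cite{Hook}, and deep inelastic scattering gives
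$\kappa\lesssim(1.5-2)\times10^{-2}$ \cite{Kribs}.

Energy scans carry some information about the edges of these windows. The KEDR limit
$\Gamma_{ee}{\rm Br}_{\rm had}<120$ eV on new resonances between 1.85 and 3.1 GeV
\cite{KEDR} corresponds to $\kappa\lesssim5.5\times10^{-3}$ for an isolated line below the
$J/\psi$. The early SPEAR scan above 3.2 GeV \cite{SPEAR} corresponds to $\kappa$ of order
$10^{-2}$. Neither addresses a line that merges with the meson. In that case the two states
share their couplings and decay modes, and the measured parameters of the meson already
contain the effect of $V$. The decay width of a dark photon in this regime was studied in
\cite{Kamada}. Lattice QCD has been used as a reference free of new physics for the hadronic
contribution to $g-2$ \cite{latticeNP}, and we borrow that idea for a single resonance.

The aim of this paper is to constrain $\kappa$ inside the three windows. In Section 2 we
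derive a sum rule and an inequality that hold for any splitting between $V$ and the meson.
In Section 3 we apply them to radiative return, which samples all masses at once and so
cannot step over a narrow line. Section 4 collects the limits and states what remains open.

\section{Mixing of secluded U(1) with a narrow meson}

Annihilation of $e^+e^-$ at energy $E=\sqrt s$ proceeds through the photon or through $V$.
Summing the insertions of the Standard Model (SM) vacuum polarization $\Pi$ multiplies every
one-photon amplitude by
\begin{equation}
D(s)=\left[\left(1+\frac{\kappa^2s}{s-m_V^2}\right)^{-1}-\Pi(s)\right]^{-1},
\qquad {\rm Im}\,\Pi=-\frac{\alpha}{3}N_{\rm tot}(E).
\end{equation}
Here $N_{\rm tot}$ is the sum of the $R$ ratios of all open leptonic and hadronic channels.
Exchange of $V$ inside $\Pi$ is of relative order $\alpha\kappa^2$ and is dropped.

Near a narrow meson, $\Pi$ is a pole plus a smooth part. The real smooth part is the 2\%
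running of $\alpha$, which we absorb into the couplings. The smooth part of $N_{\rm tot}$ is
called $N$. Let $M$ and $\Gamma^0_{ee}$ be the mass and electronic width that the meson
would have without $V$, and let $2\gamma$ be its width into modes that do not go through a
virtual photon. We refer to these modes as strong. Then
\begin{equation}
D^{-1}=1+i\eta-\frac{b}{\omega+i\gamma}-\frac{a}{\omega-\delta},\qquad
\eta=\frac{\alpha N}{3},\quad b=\frac{3\Gamma^0_{ee}}{2\alpha},\quad
a=\frac{3\Gamma^V_{ee}}{2\alpha}=\frac{\kappa^2m_V}{2},
\label{D}
\end{equation}
where
\begin{equation}
\omega=E-M+b,\qquad \delta=d+b-a,\qquad d=m_V-M .
\end{equation}
As usual, we neglect the interference of strong and photon-mediated decays in the sum over
all final states. It may be present in any individual channel.

We measure the size of a peak in a channel $f$ by its equivalent width,
\begin{equation}
W=\int dE\,\left(\sigma_f/\sigma_f^{c}-1\right),
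\end{equation}
where $\sigma^c_f$ is the smooth continuum. The radiative return spectrum is $\sigma_f(E)$
times a smooth function, so it has the same $W$.

Suppose first that $|d|\gg\sqrt{ab}$. With $x=\omega-\delta$, Eq.~(\ref{D}) reads
$D=D_{\rm SM}\,x/(x-aD_{\rm SM})$, and $D_{\rm SM}$ is constant across the $V$ line. When
$D_{\rm SM}$ is nearly real, $|x/(x-aD_{\rm SM})|^2-1$ integrates to
$\pi a/{\rm Im}\,D_{\rm SM}^{-1}$. The $V$ line therefore has
\begin{equation}
W_V=\frac{3\pi\kappa^2m_V}{2\alpha N_{\rm tot}(m_V)}\,
\frac{\sigma^{\rm SM}_f(m_V)}{\sigma^c_f},
\label{bump}
\end{equation}
which is the relation used in peak searches \cite{BEST}. It is of no help close to the
$J/\psi$. There the lines overlap, and $\sigma^{\rm SM}_{\mu\mu}$ nearly vanishes at $d=-b$.

For the general case we use an effective Hamiltonian of the kind familiar from overlapping
resonances \cite{SZ}. Put $z=1-i\eta$ and replace $1+i\eta$ by $1/z$, an error of order
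$\eta^2\sim10^{-4}$. Equation~(\ref{D}) becomes
\begin{equation}
D=z\left(1+z\,c^TGc\right),\qquad G=(\omega-H)^{-1},\qquad
H={\rm diag}(-i\gamma,\delta)+z\,cc^T ,
\end{equation}
with $c=(\sqrt b,\sqrt a)^T$. A virtual photon creates the state $c$, whose squared norm is
$T=a+b$. A strong process creates the pure meson, $u=(1,0)^T$. We can write
$H=H_0-i\eta\,cc^T-i\gamma\,uu^T$ with $H_0$ real and symmetric.

Let $U=e^{-iHt}$ and define
\begin{equation}
{\cal P}=2\eta\int_0^\infty\! dt\;U^\dagger cc^TU,\qquad
1-{\cal P}=2\gamma\int_0^\infty\! dt\;U^\dagger uu^TU .
\end{equation}
The second relation is the integral of $\partial_t(U^\dagger U)$. (A state that never decays
is orthogonal to $u$ and $c$ and can be omitted.) The expectation value of ${\cal P}$ is the
probability of decay through the photon. Three matrix elements are observable:
\begin{equation}
Y=c^T{\cal P}c,\qquad Q=c^T(1-{\cal P})c,\qquad P=u^T{\cal P}u .
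\end{equation}
The quantities $Y$ and $Q$ are the photon-mediated and strong yields in $e^+e^-$
annihilation, summed over both lines. Indeed, Parseval's identity gives
$Y=(\eta/\pi)\int d\omega\,|c^TGc|^2$, so the dimuon peak has $W=\pi Y/\eta$. The
interference with the continuum integrates to $-2\pi\eta T$ and is dropped. An experiment
reports this area as $\Gamma_{ee}{\rm Br}_{\mu\mu}=2\alpha Y/(3N)$. The branching ratio
measured on a strongly produced, tagged sample is ${\rm Br}_{\mu\mu}=P/N$.

The definitions and the symmetry of $U$ give at once
\begin{equation}
Y+Q=a+b,\qquad Q=\ell P,\qquad \ell\equiv\gamma/\eta .
\label{sum}
\end{equation}
The first relation says that mixing only redistributes the yield of $V$ between the lines
and between the channels.

There is also an inequality that involves dimuons alone. Integrating
$\partial_t(U^\dagger cc^TU)$ gives
\begin{equation}
\{\eta\,cc^T+\gamma\,uu^T,{\cal P}\}-i[H_0,{\cal P}]=2\eta\,cc^T .
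\end{equation}
Multiply by ${\cal P}$ and take the trace. The commutator drops out, leaving
$|{\cal P}c|^2+\ell\,|{\cal P}u|^2=Y$. By the Cauchy--Schwarz inequality,
$|{\cal P}c|^2\geq Y^2/T$ and $|{\cal P}u|^2\geq P^2$. With (\ref{sum}),
\begin{equation}
\ell P^2\leq Y-\frac{Y^2}{T}=\frac{YQ}{T}=\frac{\ell PY}{T},
\end{equation}
so that $Y/P\geq T$. In terms of widths,
\begin{equation}
\boxed{\;\Gamma^{\rm app}_{ee}\equiv
\frac{(\Gamma_{ee}{\rm Br}_{\mu\mu})_{\rm rad.\ return}}{({\rm Br}_{\mu\mu})_{\rm tagged}}
\;\geq\;\Gamma^0_{ee}+\Gamma^V_{ee}\;}
\label{main}
\end{equation}
for any $m_V$, $\kappa$ and $\gamma$. The proof does not use the dimension of $H$. For
several bosons the same inequality holds with the sum of their widths. Mathematically it is
akin to the bound $\Gamma_1\Gamma_2/(\Gamma_1+\Gamma_2)$ on the integrated transmission in
resonant tunneling.

For one boson the excess can be found in closed form. With $g=\gamma+\eta T$,
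\begin{gather}
u^TGc=\frac{\sqrt b\,x}{\Delta},\qquad c^TGc=\frac{Tx+a(\delta+i\gamma)}{\Delta},\\
\Delta=x^2+(\delta-T+ig)\,x-a(\delta+\eta\gamma)-ia(\gamma-\eta\delta).\nonumber
\end{gather}
Both zeros of $\Delta$ lie in the lower half plane, so $\int dx/\Delta=0$. This means
$\langle\Delta^*\rangle=0$ for averages taken with the weight $|\Delta|^{-2}$. The imaginary
and real parts of this condition give
\begin{equation}
\langle x\rangle=\frac{a(\gamma-\eta\delta)}{g},\qquad
\langle x^2\rangle=\frac{a\eta k}{g},\qquad k=\delta^2+\gamma^2+\ell T(1+\eta^2).
\end{equation}
Therefore
\begin{equation}
\frac YP=\frac{T^2\langle x^2\rangle+2Ta\delta\langle x\rangle+a^2(\delta^2+\gamma^2)}
{b\,\langle x^2\rangle}
=a+b+\frac{a\ell}{b}\,\frac{(\delta+T)^2+g^2}{k}.
\label{exact}
\end{equation}
Since $\delta+T=d+2b$, the inequality (\ref{main}) is almost saturated at $d=-2b$.

\section{Production of U(1)$'$ bosons in radiative return}

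We now turn to the data. All limits are one-sided at 95\% confidence. A measured excess
$X\pm\sigma$ is converted to the limit $\max(X,0)+1.645\,\sigma$, so a deficit never
strengthens a bound. We also use the quality of published fits. A signal that a fit cannot
absorb makes its $\chi^2$ noncentral, with parameter $\lambda$. For $n$ degrees of freedom
the limit on $\lambda$ solves
\begin{equation}
n+\lambda-1.645\sqrt{2n+4\lambda}=\chi^2_{\rm obs}.
\label{lambda}
\end{equation}
Allowing for the skewness of the distribution would lower it slightly.

When a signal is the sum of two parts with separate limits, we add the limits. A hypothesis
above the sum exceeds at least one of them, and which one is fixed by the hypothesis, so the
confidence level is preserved.

\subsection{The $J/\psi$ window}

BESIII \cite{BESIII} fitted the radiative return dimuon spectrum between 2.8 and 3.4 GeV
with a quartic polynomial and a $J/\psi$ line. The line had free normalization, position and
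Gaussian smearing. The fit returned a smearing of 10.5 MeV, $\chi^2/n=149.8/143$, and
$\Gamma_{ee}{\rm Br}_{\mu\mu}=333.4\pm2.5\pm4.4$ eV. The collaboration divided this by
${\rm Br}_{\mu\mu}=5.973\%$, measured with $\psi(2S)\to\pi^+\pi^-J/\psi$ tags \cite{tag}.
This is the ratio that appears in (\ref{main}). The width $\Gamma^0_{ee}$ is known from
lattice QCD \cite{HPQCD}:
\begin{equation}
\Gamma^{\rm app}_{ee}=5.58\pm0.05\pm0.08~{\rm keV},\qquad
\Gamma^0_{ee}=5.637\pm0.049~{\rm keV}.
\end{equation}
The lattice calculation takes only the mass of the $J/\psi$ as input, and $V$ shifts that
mass negligibly. The difference is $-0.06\pm0.106$ keV, so the limit is 0.175 keV.

Consider first $|d|\leq10$ MeV. The free position and width absorb the displacement of the
second line through second order, and the fit counts both lines. With
$\Gamma^V_{ee}=\kappa^2\times7.53$ MeV, Eq.~(\ref{main}) gives
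\begin{equation}
\kappa^2<2.4\times10^{-5}\qquad(|d|\leq10~{\rm MeV}).
\label{core}
\end{equation}

The dependence on the mass follows from (\ref{exact}). Here $N=4.2$, $P=0.25$ and
$b=1.15$ MeV, so $\ell=3b$, while $\gamma^2$ and $g^2$ are negligible. To first order in
$a/b$, which is 0.03 at the limit (\ref{core}), the excess in the product is
\begin{equation}
S\equiv(\Gamma^{\rm app}_{ee}-\Gamma^0_{ee})\,{\rm Br}_{\mu\mu}
=\frac{\Gamma^V_{ee}}{N}\,h(d),\qquad
h(d)=\frac14+\frac34\,\frac{(d+2b)^2}{(d+b)^2+3b^2}.
\label{S}
\end{equation}
The minimum $h=1/4$ is at $d=-2.3$ MeV. One has $h\geq1$ for $d\geq0$, and $h>0.78$ for
$d\leq-10$ MeV. The part of $S$ that the fit assigns to the $J/\psi$ obeys
\begin{equation}
S_{\rm fit}<0.175~{\rm keV}\times0.0597=10.4~{\rm eV}.
\label{Sfit}
\end{equation}

We can now check that the fit counts the second line. Projecting a displaced Gaussian of
width $\sigma$ on the undisplaced one and its first two derivatives returns a fraction
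$(1+y)e^{-y}$ of its area, with $y=d^2/4\sigma^2$. The loss is $10^{-4}$ at the minimum of
$h$. It reaches 2\% only at $|d|=10$ MeV, where $h$ is at least three times larger, so
(\ref{core}) is unaffected. For $0\leq d\leq10$ MeV, which includes exact degeneracy,
Eqs.~(\ref{S}) and (\ref{Sfit}) give the stronger limit
\begin{equation}
\kappa^2<6\times10^{-6}.
\end{equation}

For $10<|d|\leq50$ MeV the fit can miss a part $S-S_{\rm fit}$ of the signal, at a cost in
$\chi^2$. We bound this part without specifying the line shape. Let $E_0$ be the midpoint
between the two lines, put $t=(E-E_0)/(272~{\rm MeV})$, and define a weight that vanishes for
$|t|>1$ and otherwise equals
\begin{equation}
F(t)=\begin{cases}1,&|t|<1/4,\\
-2.980+12.837\,t^2-11.147\,t^4,&1/4<|t|<1.\end{cases}
\end{equation}
Its support is inside the fit range. The coefficients solve $\int F\,t^j\,dt=0$ for
$j=0,2,4$, so $F$ annihilates every quartic polynomial. One finds $\int F^2dE=506$ MeV. Each
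line is at least 43 MeV from the edges of the central interval, and we take the peaks to be
contained in it. The weak tails of the $J/\psi$ are common to the data and the fitted curve,
and cancel in their difference.

Let $\mu_i$ be the expected bin contents, and $r_i$ the residuals left when the BESIII
function is fitted to them. Then $\lambda=\sum r_i^2/\mu_i$, and the number of signal events
missed by the fit is $\sum F_ir_i$. The residuals are orthogonal to all variations of the fit
parameters, so the projection of $F$ on those variations may be subtracted from $F$. This
projection is the fit's own estimator of the $J/\psi$ yield, with variance
$\sigma^2_{\rm fit}$. The Cauchy--Schwarz inequality gives
\begin{equation}
\Big(\sum_iF_ir_i\Big)^2\leq\lambda\,\Big(\sum_iF_i^2\mu_i-\sigma_{\rm fit}^2\Big).
\label{CS}
\end{equation}

It remains to express this in events. At $\sqrt{s_0}=3.773$ GeV the cross section of the
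line is $12\pi^2\Gamma_{ee}{\rm Br}_{\mu\mu}\,w/(Ms_0)$, where
\begin{equation}
w=\frac{\alpha}{\pi\xi}\left(\ln\frac{s_0}{m_e^2}-1\right)(2-2\xi+\xi^2)=0.174,
\qquad \xi=1-\frac{M^2}{s_0}.
\end{equation}
The published luminosity, 2.93 fb$^{-1}$, and efficiency, 32.04\%, then give 170 events per
eV. Thus the peak has $5.7\times10^4$ events, and $\sigma_{\rm fit}=2.5\times170=425$. The
same inputs give 670 continuum events per MeV at the $J/\psi$. As a check, the reported total
of $4.8\times10^5$ events implies an average of 700 per MeV over the fit range. We use 750.

Equation (\ref{lambda}) gives $\lambda<42$, and (\ref{CS}) becomes
\begin{equation}
S-S_{\rm fit}<\frac{\sqrt{42\,(506\times750+5.7\times10^4-425^2)}}{170}~{\rm eV}
=19.3~{\rm eV}.
\end{equation}
Adding (\ref{Sfit}) gives $S<29.7$ eV. With $h>0.78$ this means $\kappa^2<2.2\times10^{-5}$.
Together with (\ref{core}),
\begin{equation}
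\kappa<5\times10^{-3}\qquad\text{for all }3.047\leq m_V\leq3.147~{\rm GeV}.
\end{equation}

\subsection{The $\phi$ window}

BaBar compared its radiative return dimuon spectrum, 445631 events below 3 GeV in 50 MeV
bins, with the QED prediction including vacuum polarization \cite{BaBarmumu}. A constant fits
the ratio with $\chi^2/n=55.4/54$ and a statistical error $\sigma_0=0.20\%$.
Equation~(\ref{lambda}) gives $\lambda<26$.

The typical error of one bin is $\sigma_1=\sigma_0\sqrt{55}=1.5\%$. We adopt this value near
1 GeV, which lies in the better populated part of the falling spectrum. A narrow line
occupies at most two bins, and is least visible when shared equally between them. Allowing
for the fitted constant,
\begin{equation}
\lambda\geq\left(\frac{W_V}{\sigma_1\times50~{\rm MeV}}\right)^2
\left(\frac12-\frac{\sigma_0^2}{\sigma_1^2}\right)
\quad\Longrightarrow\quad W_V<5.5~{\rm MeV}.
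\label{Wphi}
\end{equation}

For the $\phi$ one has $b=0.26$ MeV and $\gamma=2.1$ MeV. When $|d|>7$ MeV we can use
(\ref{bump}). There the hadronic ratio is $R<6.5$ \cite{PDG}, so $N_{\rm tot}<8.5$, and
\[
\frac{\sigma^{\rm SM}_{\mu\mu}}{\sigma^c_{\mu\mu}}
=\frac{(d+b)^2+\gamma^2}{d^2+\gamma^2}>0.93 .
\]
The result is $\kappa^2<7.9\times10^{-5}$. For $|d|>20$ MeV, where $R<2$, it improves to
$\kappa^2<3.6\times10^{-5}$.

When $|d|\leq7$ MeV, $V$ decays mostly through the $\phi$ and the dimuon signal fades. The
sum rule (\ref{sum}) shows where it goes: $a=\Delta Y+\Delta Q$, where $\Delta Y$ and
$\Delta Q$ are the changes from the SM values. With $N\leq2.8$, Eq.~(\ref{Wphi}) gives
\begin{equation}
\frac{2\alpha}{3}\Delta Y=\frac{2\alpha^2N}{9\pi}\,W_V<58~{\rm eV}.
\end{equation}

The strong yield is measured in radiative return to $K^+K^-$, where BaBar finds
$\Gamma_{ee}{\rm Br}_{K^+K^-}=0.634\pm0.008$ keV \cite{BaBarKK}. The $\phi$ dominates that
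spectrum, and the fit has free normalization, mass and width. We therefore take a line within
7 MeV of the peak to be counted in this number. Dividing by
${\rm Br}_{K^+K^-}=0.49\pm0.01$ \cite{PDG} gives $1.29\pm0.03$ keV.

The lattice decay constant $f_\phi=237.6\pm2.9\pm0.5$ MeV \cite{phi} corresponds to
$\Gamma^0_{ee}=4\pi\alpha^2f_\phi^2/(27M)=1.372\pm0.034$ keV. We double this error, because
the $\phi$ is treated as stable in that calculation. The difference is $-0.08\pm0.075$ keV,
so $(2\alpha/3)\Delta Q<123$ eV. Adding the two parts gives $\Gamma^V_{ee}<181$ eV, or
$\kappa^2<7.4\times10^{-5}$. Altogether,
\begin{equation}
\kappa<9\times10^{-3}\qquad\text{for all }0.989\leq m_V\leq1.049~{\rm GeV}.
\end{equation}

\subsection{The $\psi(2S)$ window}

Here we use the BaBar radiative return measurement of $e^+e^-\to K^+K^-\pi^+\pi^-$, which is
tabulated in 25 MeV bins \cite{BaBarKKpipi}. The nine bins from 3.575 to 3.800 GeV are, in pb,
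\begin{equation}
\begin{gathered}
190(18),\ 170(16);\\
173(16),\ 195(17),\ 272(19),\ 161(16),\ 147(15);\\
156(15),\ 133(15).
\end{gathered}
\end{equation}
The four outer bins give the continuum, $\sigma^c=162.3\pm8.0$ pb. The five central bins sum
to $948\pm37$ pb. Both sets are nearly symmetric about the $\psi(2S)$, so the slope of the
continuum and the odd interference tail cancel.

The area of the $\psi(2S)$ line follows from measurements made on the peak,
$\Gamma_{ee}=2.33\pm0.04$ keV \cite{PDG} and ${\rm Br}=(7.1\pm0.3\pm0.4)\times10^{-4}$
\cite{CLEO}. It is $6\pi^2\Gamma_{ee}{\rm Br}/M^2=2810\pm350$ pb\,MeV, where we have included
10\% for the BaBar normalization. What is left for $V$ is
\begin{equation}
W_V=\left(\frac{25\times948-2810}{162.3}-125\right){\rm MeV}=3.7\pm8.8~{\rm MeV}.
\end{equation}
The curvature of a continuum falling like $E^{-6}$ adds about 1 MeV, and we take
$W_V<20$ MeV.

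To apply (\ref{bump}) we need a lower bound on $\sigma^{\rm SM}_f/\sigma^c_f$, since the
strong amplitude may interfere destructively. Relative to the continuum, the SM amplitude is
$1+\beta/(E-M+ig)$, where $g=0.147$ MeV and $\beta$ varies over phase space. Let $\bar\beta$
be its root mean square. The equivalent width of the $\psi(2S)$ line is at least
$\pi\bar\beta^2/g-2\pi\bar\beta$, and by the numbers above it is less than 21 MeV. Hence
$\bar\beta<1.2$ MeV. The triangle inequality and Eq.~(\ref{D}), with $b=0.48$ MeV, give
\begin{equation}
\frac{\sigma^{\rm SM}_f}{\sigma^c_f}\geq\left(1-\frac{1.2~{\rm MeV}}{|d|}\right)^2,\qquad
N_{\rm tot}\leq4.8+\frac{29~{\rm MeV}^2}{(d+b)^2},
\end{equation}
where the constant 4.8 includes $\tau$ pairs. For $|d|\geq7$ MeV the two bounds are 0.68 and
5.5.

Two losses remain. First, part of the $V$ line can enter the on-peak branching ratio and be
subtracted with it. For a beam spread $\sigma_E\leq2.3$ MeV and $|d|\geq7$ MeV, this part is
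1\% from the Gaussian tail and about $0.08\sqrt{2\pi}\,\sigma_E/|d|\leq7\%$ from the radiative
tail. Second, near the ends of the window the line can leak into the outer bins. For any mass
resolution better than 12 MeV this costs at most 40\%, which the larger value of
$\sigma^{\rm SM}_f/N_{\rm tot}$ there makes up for. The least favorable case is $d=-7$ MeV,
with $W_V>\kappa^2\times2.7\times10^5$ MeV. Thus $\kappa^2<7.5\times10^{-5}$, or
\begin{equation}
\kappa<9\times10^{-3}\qquad\text{for }7\leq|m_V-M_{\psi(2S)}|\leq50~{\rm MeV}.
\end{equation}

\section{Discussion}

We have shown that a secluded vector boson leaves a signal of at least its own electronic
width, however close it lies to a narrow meson. The resulting limits are collected in
Table~\ref{tab}. The largest gain is at the $J/\psi$. It is a factor of 9--16 in $\kappa^2$
for the window as a whole, and more than 35 at exact degeneracy.

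Outside the three windows, $\kappa=10^{-2}$ is excluded by the electron anomaly below 20 MeV
\cite{Pospelov} and by peak searches from there to 9.4 GeV \cite{BaBarDP,KLOE}. For visible
decays, the upper end of the range proposed in \cite{Pospelov} is therefore ruled out at all
masses from 1 MeV to 9.4 GeV, except within 7 MeV of the $\psi(2S)$.

\begin{table}[ht]
\centering
\begin{tabular}{llcc}
\hline
Window & Range of $d=m_V-M$ & Standing bound & This work\\
\hline
$\phi$ & $|d|\leq30$ MeV & $1.4\times10^{-2}$ & $9\times10^{-3}$\\
 & $20<|d|\leq30$ MeV & & $6\times10^{-3}$\\
$J/\psi$ & $|d|\leq50$ MeV & $(1.5-2)\times10^{-2}$ & $5\times10^{-3}$\\
 & $0\leq d\leq10$ MeV & & $2.5\times10^{-3}$\\
$\psi(2S)$ & $7\leq|d|\leq50$ MeV & $(1.5-2)\times10^{-2}$ & $9\times10^{-3}$\\
\hline
\end{tabular}
\caption{\footnotesize Upper limits on $\kappa$ for visibly decaying $V$. The standing bounds
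are those valid across each window. For an isolated line below the $J/\psi$, or well away
from the $\psi(2S)$, the scans \cite{KEDR,SPEAR} imply limits comparable to ours.}
\label{tab}
\end{table}

We end with three remarks.

\begin{itemize}

\item {\em Status of the limits.} Equations (\ref{sum}), (\ref{main}) and (\ref{exact}) are
exact consequences of the resonance form (\ref{D}), up to terms of order $\eta^2$. The
numerical limits reinterpret published fits and tables, with no detector simulation. They
rely on the assumptions about line containment stated in Section 3. In the $\phi$ window they
also rely on the inferred bin error $\sigma_1$, to which the limit (\ref{Wphi}) is nearly
proportional, and on the enlarged lattice error.

\item {\em Other secluded sectors.} Inequality (\ref{main}) holds for any number of bosons.
A group of them that BESIII does not resolve from the $J/\psi$ must satisfy
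$\sum_j\kappa_j^2<2.4\times10^{-5}$, and no choice of their masses produces a cancellation.
The argument does not cover a boson with additional decays into the U(1)$'$ sector.

\item {\em Remaining gaps and prospects.} We have not improved the bound within 7 MeV of the
$\psi(2S)$, and we have not treated the $\Upsilon$ region. By (\ref{main}), the $\psi(2S)$
gap could be closed with a radiative return measurement of its dimuon peak and a lattice
value of its electronic width. Agreement within 5\% would give $\kappa<4\times10^{-3}$. Away
from the meson peaks, a fit for a second line in the existing spectra would be more powerful
than the overall $\chi^2$ used here.

\end{itemize}

\end{document}
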